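# On the complexity of limits of sums of read-once branching programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debordering asks whether a polynomial that can be approximated arbitrarily closely by small computations also has a small exact computation. For one read-once oblivious algebraic branching program (ROABP) this follows from Nisan's rank characterization of width. That characterization is lost when programs with different variable orders are added. We prove that every limit of sums of polynomially many polynomial-size ROABPs, each with its own order, has an exact arithmetic circuit of quasi-polynomial size. The same holds for sums of tree tensor networks on different trees, and for read-$k$ oblivious programs with $k=O(\log\log n)$. A randomized algorithm finds the circuit in quasi-polynomial time from evaluations alone, without knowing the orders or trees. The results hold over every infinite field. They follow from a converse to the partial derivative matrix method: if every small set of variables supports a singular matrix of evaluations, then the polynomial has a small circuit.

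*Keywords:* algebraic complexity theory, border complexity, debordering, algebraic branching program, tensor network, partial derivative matrix, circuit reconstruction

## 1 Introduction

Every class $\mathcal C$ of polynomials has a closure $\overline{\mathcal C}$, which consists of the limits of members of $\mathcal C$. A lower bound that is proved by polynomial equations, for example by the vanishing of minors, holds for the closure as well. It is a basic problem to understand how much more powerful the closure is. An upper bound on the exact complexity of the members of $\overline{\mathcal C}$ is called a *debordering* result, see the survey [DL25]. The obvious approach is to interpolate in the approximation parameter, but the general upper bounds on the order of approximation are exponential [Bür04].

The model that is best understood in this respect is the ROABP, a product of matrices in which each variable appears in only one factor. For a fixed variable order, its optimal width is the largest rank of a coefficient matrix of the polynomial across a prefix of the order [Nis91]. Ranks cannot increase in a limit, so ROABPs of a given width form a closed set [For14]. Several debordering theorems, among them the one for depth-three circuits of bounded top fan-in [DDS21], ultimately reduce to this fact.

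The next model is a *sum* of ROABPs whose orders may differ. It contains multilinear circuits of depth three and four with unbounded top fan-in, and it is exponentially stronger than a single ROABP [KNS20]. It is also closely tied to general branching programs: sufficiently strong lower bounds for its set-multilinear version in low degree imply lower bounds for them [BDS24].

Nisan's argument does not apply to such sums. The summands can diverge while their sum converges, and a cut that has small rank for one summand can have full rank for another. This leaves the following problem.

> Does every limit of sums of polynomially many small ROABPs have a small exact circuit?

We are not aware of a published subexponential bound. We answer the question affirmatively, with a bound that is quasi-polynomial.

## 2 Our contributions

In the informal statements, $n$ is the number of variables and $d$ is the individual degree. The formal statements allow blocks of variables and therefore include the set-multilinear models.

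**6.4 Theorem (informal).** *A limit of sums of $s$ ROABPs of width $w$, in arbitrary orders, has an exact circuit of size*
$$(2nd)^{O(\log^2(2w)\,\log(2s))}.$$
*The same holds for sums of $s$ tree tensor networks of bond dimension $w$ on arbitrary trees. A randomized algorithm constructs the circuit within the same bound from black-box access to the polynomial.*

Thus the closure of polynomial-size sums of ROABPs is contained in $\mathsf{VQP}$, the class of families with circuits of quasi-polynomial size. The algorithm works for every input in the closure, with no genericity assumption.

**7.2 Theorem (informal).** *A limit of read-$k$ oblivious branching programs of width $w$ has an exact circuit of size $(2nd)^{2^{O(k)}\log(2w)}$. It can be constructed from black-box access within the same bound.*

Both theorems come from one statement that mentions no model of computation. Give each of a few variables two generic values, and arrange the resulting evaluations of $f$ in a square matrix. We call $f$ *$\ell$-singular* if every set of $\ell$ variables contains some variables for which such a matrix is singular (Definition 4.3). This condition is preserved in limits.

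**5.4 Theorem (informal).** *Every $\ell$-singular polynomial has a circuit of size $(2nd)^{O(\ell)}$, and the circuit can be learned from evaluations.*

The proof rests on a symmetry. Exchanging the two generic values of a variable permutes the rows or the columns of the matrix. So if there is any linear dependency among the rows, then *every* row depends on the others, and likewise for columns. Each entry is then a rational function of the remaining entries. A dynamic program uses this to compute $f$ from its restrictions to fewer than $\ell$ variables. The approximating programs are never used.

In Section 8 we show that the value $\ell=O(\log^2(2w)\log(2s))$ is optimal up to a constant factor, unless $s$ is very small. Our output is a general circuit of quasi-polynomial size. We do not prove a polynomial bound, and we do not prove that the limit is again a small sum of ROABPs.

## 3 Related work

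The closedness of ROABPs was observed by Forbes [For14]. The underlying argument, that the vanishing of minors passes to limits, is written out for noncommutative programs in [BDI21], and we use it in Lemma 4.4. Dutta, Dwivedi and Saxena [DDS21] deborder depth-three circuits of top fan-in $s$, with an exponent that is exponential in $s$. For sums of $s$ ROABPs, the identity tests of Gurjar, Korwar, Saxena and Thierauf [GKST17] eliminate one summand at a time and have a similar dependence on $s$. Our exponent is logarithmic in $s$.

The rank estimates in Sections 6 and 7 adapt known lower bound arguments. Random partitions of the variables were introduced by Raz [Raz09]. Chatterjee, Kush, Saraf and Shpilka [CKSS24] proved exponential lower bounds for sums of ordered programs by cutting each order into segments and showing that many segments are unbalanced. Proposition 6.3 is that argument, carried out for trees. Lower bounds for read-$k$ oblivious programs are due to Anderson, Forbes, Saptharishi, Shpilka and Volk [AFSSV18], and the coloring in Proposition 7.1 goes back to Boolean branching programs [BRS93, BJS01]. Our contribution is to turn these rank deficiencies into upper bounds.

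Recovering entries of a low-rank matrix from a pivot submatrix is the basis of cross approximation for tensor trains in a known order [OT10]. Draisma and Kuttler [DK14] use minors of flattenings to express the coordinates of a tensor rationally through a restricted set of coordinates, and this is the closest precedent that we know for Section 5. Determining a polynomial by data of small support is familiar from rank concentration [ASS13].

ROABPs in a known order can be learned in polynomial time [BBBKV00, KS06], whereas finding a good order is $\mathsf{NP}$-hard [BDGT24]. The principle that lower bound methods yield learning algorithms appears in [CIKK16] for Boolean circuits and in [GKS20] for non-degenerate arithmetic circuits.

## 4 Limits and two-point matrices

Let $\mathbb F$ be an infinite field. We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. Circuits are division-free, have fan-in two, and may use arbitrary constants from $\mathbb F$.

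The variables are divided into *blocks* $X_1,\dots,X_n$ of $b\ge1$ variables each. For $d\ge1$ let $P_d$ be the space of polynomials of degree at most $d$ in each block, and put
$$m:=\binom{b+d}{d}.$$
This is the number of available monomials in one block. Ordinary ROABPs have $b=1$ and $m=d+1$. Set-multilinear programs have $d=1$ and $m=b+1$.

**4.1 Definition.** An *oblivious program* of width $w$ is an expression
$$u^{\mathsf T}A_1(X_{\pi(1)})\cdots A_N(X_{\pi(N)})\,v,$$
where $u,v$ are constant vectors and the *layer* $A_j$ is a $w\times w$ matrix of polynomials in the block $X_{\pi(j)}$. It is *read-$k$* if each block occurs at most $k$ times in $\pi$. It is an *ROABP* if it is read-$1$.

A *tree network* of bond dimension $w$ is a tree of maximum degree at most $3$ whose vertex set contains $[n]$, together with an array at each vertex. The array has one index in $[w]$ for each incident edge. Its entries are polynomials in $X_i$ at a vertex $i\in[n]$, and constants at all other vertices. The network computes the sum, over all labelings of the edges by $[w]$, of the product of the selected entries.

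An ROABP of width $w$ is a tree network of bond dimension $w$ on a path.

**4.2 Definition.** Let $\mathcal C$ be a class of polynomials over the algebraic closure $\overline{\mathbb F}$. A polynomial $f$ over $\mathbb F$ is a *limit* of $\mathcal C$ if, for some $d'$, it lies in the Zariski closure of $\mathcal C\cap(P_{d'}\otimes\overline{\mathbb F})$.

Over $\mathbb C$ this includes all coefficientwise limits of sequences of bounded degree. Our bounds depend only on the degree of $f$, and not on $d'$.

Let $Y_1,\dots,Y_n$ be a second copy of the blocks, and let $K:=\mathbb F(X,Y)$. For $A\subseteq[n]$ define
$$f_A:=f(Z_1,\dots,Z_n),\qquad Z_i=\begin{cases}X_i&\text{if } i\in A,\\ Y_i&\text{if } i\notin A.\end{cases}$$
In particular $f_{[n]}=f$.

**4.3 Definition.** Let $S,T\subseteq[n]$ be disjoint and let $R:=[n]\setminus(S\cup T)$. The *two-point matrix* $M_{S,T}(f)$ has rows indexed by the subsets $I\subseteq S$, columns indexed by the subsets $J\subseteq T$, and entries
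$$M_{S,T}(f)[I,J]:=f_{R\cup I\cup J}\in K.$$
We say that $f$ is *$\ell$-singular* if every $L\subseteq[n]$ with $|L|=\ell$ contains disjoint sets $S,T$ with $|S|=|T|\ge1$ and $\det M_{S,T}(f)=0$.

The sets $S$ and $T$ may depend on both $f$ and $L$. If $n<\ell$, the condition is empty.

It suffices to find in each $L$ disjoint nonempty sets $S,T$ with
$$\operatorname{rank}M_{S,T}(f)<2^{\min(|S|,|T|)}.$$
Indeed, choose $S'\subseteq S$ and $T'\subseteq T$ of size $\min(|S|,|T|)$. Then $M_{S',T'}(f)$ is the submatrix with rows $I\supseteq S\setminus S'$ and columns $J\supseteq T\setminus T'$, so it is singular.

**4.4 Lemma.** *If every member of $\mathcal C$ is $\ell$-singular, then so is every limit of $\mathcal C$.*

*Proof.* Fix $d'$, $S$ and $T$. The determinant of $M_{S,T}(f)$ is a polynomial in $X,Y$ whose coefficients are polynomials in the coefficients of $f$. Its vanishing is therefore a closed condition on $f$. The set of $\ell$-singular polynomials is obtained from these closed sets by a finite union over $(S,T)$ and an intersection over $L$, so it is closed. Finally, whether a determinant vanishes is unaffected by extending the field. ∎

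The matrix $M_{S,T}(f)$ is linear in $f$, so its rank is subadditive. For products we have the following bound.

**4.5 Lemma.** *Let $f=h_1\cdots h_q$, where $h_j$ depends only on the blocks in $E_j\subseteq[n]$. Suppose that each element of $S\cup T$ lies in exactly one $E_j$. Then*
$$\operatorname{rank}M_{S,T}(f)\le\prod_{j=1}^q2^{\min(|E_j\cap S|,\,|E_j\cap T|)}.$$

*Proof.* In the entry $[I,J]$, the factor coming from $h_j$ depends only on $I\cap E_j$ and $J\cap E_j$. So the matrix is a Kronecker product of matrices of formats $2^{|E_j\cap S|}\times2^{|E_j\cap T|}$. ∎

## 5 Circuits from singular matrices

Fix $f\in P_d$. For $E\subseteq[n]$ let $\sigma_E$ be the automorphism of $K$ that exchanges $X_i$ and $Y_i$ for all $i\in E$. Then $\sigma_E(f_A)=f_{A\triangle E}$, where $\triangle$ is the symmetric difference.

For $A\supseteq S\cup T$ define the matrix $M^A_{S,T}$ by
$$M^A_{S,T}[I,J]:=f_{(A\setminus(S\cup T))\cup I\cup J}.$$
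It is obtained by applying $\sigma_{[n]\setminus A}$ to all entries of $M_{S,T}(f)$, so the two matrices have the same rank. Its *corner entry* $[S,T]$ is $f_A$. Every other entry is $f_{A\setminus G}$ for a nonempty set $G\subseteq S\cup T$.

**5.1 Lemma.** *Let $|S|=|T|\ge1$ and suppose that $M:=M^A_{S,T}$ is singular of rank $\rho$. Then $M$ has an invertible $\rho\times\rho$ submatrix $M[\mathcal I,\mathcal J]$ with $S\notin\mathcal I$ and $T\notin\mathcal J$. For every such submatrix,*
$$f_A=M[S,\mathcal J]\;M[\mathcal I,\mathcal J]^{-1}\;M[\mathcal I,T].\tag{5.2}$$
*For $\rho=0$ the right-hand side is read as $0$.*

*Proof.* Since $M$ is square and singular, there are $c_I\in K$ with $\sum_I c_I M[I,J]=0$ for all $J$, and $c_{I_0}\ne0$ for some $I_0$. Put $E:=S\setminus I_0$. We have $\sigma_E(M[I,J])=M[I\triangle E,J]$, and hence
$$\sum_{I\subseteq S}\sigma_E(c_I)\,M[I\triangle E,J]=0\qquad\text{for all }J.$$
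In this relation the row $I_0\triangle E=S$ has the nonzero coefficient $\sigma_E(c_{I_0})$. So row $S$ is a linear combination of the other rows. By the same argument, column $T$ is a linear combination of the other columns, and this remains true after row $S$ is deleted. Deleting both therefore leaves a matrix of rank $\rho$, which proves the first claim.

Now add row $S$ and column $T$ to an invertible submatrix $M[\mathcal I,\mathcal J]$ as in the statement. The resulting $(\rho+1)\times(\rho+1)$ matrix is singular. Its Schur complement is therefore zero, which is (5.2). ∎

Equation (5.2) expresses $f_A$ through polynomials in which fewer blocks take the value $X$. An arbitrary recursion with this rule could visit exponentially many sets. We avoid this by always working with the $\ell$ largest elements of $A$. Let
$$\mathcal A:=\bigl\{[j]\cup J\ :\ 0\le j\le n,\ J\subseteq\{j+1,\dots,n\},\ |J|<\ell\bigr\}.$$
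For $A\in\mathcal A$ with $|A|\ge\ell$, let $L(A)$ be the set of its $\ell$ largest elements.

**5.3 Lemma.** *We have $[n]\in\mathcal A$ and $|\mathcal A|\le(n+1)^\ell$. If $A\in\mathcal A$, $|A|\ge\ell$ and $\emptyset\ne G\subseteq L(A)$, then $A\setminus G\in\mathcal A$.*

*Proof.* There are $n+1$ choices for $j$ and at most $(n+1)^{\ell-1}$ choices for $J$. For the last claim write $A=[j]\cup J$. Since $|J|<\ell$, we have $J\subseteq L(A)$, and so $A\setminus L(A)=[j']$ for some $j'\le j$. Then $A\setminus G=[j']\cup(L(A)\setminus G)$. The second set has fewer than $\ell$ elements, all larger than $j'$. ∎

**5.4 Theorem.** *Every $\ell$-singular $f\in P_d$ has a circuit of size $(nm)^{O(\ell)}$. Given $n,b,d,\ell$ and black-box access to $f$, a randomized algorithm outputs such a circuit with probability at least $2/3$. It uses $(nm)^{O(\ell)}$ queries and field operations.*

*Proof.* It suffices to give the algorithm. Put $D:=nd$, which bounds the total degree of $f$.

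*Step 1: a base point.* Consider all triples $(A,S,T)$ with $A\in\mathcal A$, $|A|\ge\ell$, and disjoint $S,T\subseteq L(A)$ satisfying $|S|=|T|\ge1$. There are at most $(n+1)^\ell3^\ell$ of them.

For the analysis, fix for each triple a nonzero minor of $M^A_{S,T}$ whose size is the rank of this matrix. If the matrix is singular, choose the minor so that it avoids row $S$ and column $T$. This is possible by Lemma 5.1. The product of all these minors is a nonzero polynomial $\Delta(X,Y)$ of degree at most
$$D^*:=(n+1)^\ell\,3^\ell\,2^{\ell/2}D.$$

The algorithm chooses a point $(\alpha,\beta)\in\mathbb F^{nb}\times\mathbb F^{nb}$, with coordinates drawn independently from a set of at least $3D^*$ elements. By the Schwartz–Zippel lemma, $\Delta(\alpha,\beta)\ne0$ with probability at least $2/3$. Assume from now on that this holds. Then each matrix $M^A_{S,T}(\alpha,\beta)$ has the same rank as $M^A_{S,T}$ has over $K$.

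*Step 2: pivots.* The entries of the matrices $M^A_{S,T}(\alpha,\beta)$ are values of $f$, and the algorithm queries all of them. For each $A\in\mathcal A$ with $|A|\ge\ell$ it selects a pair $(S,T)$ for which the evaluated matrix is singular, say of rank $\rho$. Such a pair exists because $f$ is $\ell$-singular.

By Gaussian elimination it then finds an invertible $\rho\times\rho$ submatrix
$$C_A=M^A_{S,T}(\alpha,\beta)[\mathcal I,\mathcal J],\qquad S\notin\mathcal I,\quad T\notin\mathcal J.$$
One exists because $\Delta(\alpha,\beta)\neq0$. The same submatrix is invertible over $K$, and $\rho$ is the rank over $K$. So (5.2) holds for these choices.

*Step 3: the circuit.* Let $U$ be a new vector of $nb$ variables and put
$$g_A(U):=f_A(\alpha+U,\beta).$$
Let $\mathfrak m$ be the ideal generated by $U$. By induction on $|A|$ we construct, for each $A\in\mathcal A$, a gate that computes a polynomial $\tilde g_A\equiv g_A\pmod{\mathfrak m^{D+1}}$.

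Suppose that $|A|<\ell$. Then $g_A$ involves only the blocks in $A$ and has at most $m^{|A|}$ monomials. We interpolate it and compute it as a sum of monomials. For the interpolation take distinct $\gamma_0,\dots,\gamma_d\in\mathbb F$. The $m$ points $(\gamma_{e_1},\dots,\gamma_{e_b})$ with $e_1+\dots+e_b\le d$ determine a polynomial of degree at most $d$ in one block, and we use their Cartesian product over $A$.

Suppose that $|A|\ge\ell$. Write (5.2), after the substitution $(X,Y)=(\alpha+U,\beta)$, as
$$g_A=r\,B^{-1}c.$$
This is an identity in $\mathbb F[[U]]$, because $B$ has the invertible constant term $C_A$. By Lemma 5.3, all entries of $r$, $B$ and $c$ have the form $g_{A'}$ with $A'\in\mathcal A$ and $|A'|<|A|$. Let $\tilde r,\tilde B,\tilde c$ be obtained by replacing each $g_{A'}$ with $\tilde g_{A'}$, and define
$$\tilde g_A:=\tilde r\,\sum_{e=0}^{D}\bigl(\mathrm{Id}-C_A^{-1}\tilde B\bigr)^e\,C_A^{-1}\,\tilde c.$$
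All entries of $\mathrm{Id}-C_A^{-1}B$ lie in $\mathfrak m$. The geometric series for $B^{-1}$ therefore gives $\tilde g_A\equiv g_A\pmod{\mathfrak m^{D+1}}$. Since $\rho<2^{\ell/2}$, repeated matrix-vector multiplication computes $\tilde g_A$ with $O(D2^\ell)$ new gates.

*Step 4: truncation.* The polynomial $g_{[n]}=f(\alpha+U)$ has degree at most $D$. It is thus the sum of the homogeneous components of $\tilde g_{[n]}$ of degree at most $D$. Extracting these components multiplies the circuit size by $O(D^2)$ [Str73]. Substituting $U=X-\alpha$ gives a circuit for $f$.

There are at most $(n+1)^\ell$ sets in $\mathcal A$. Since $b,d<m$, the work for each of them is $(nm)^{O(\ell)}$. This proves the bounds on the size, the queries and the operations. ∎

**5.5 Remark.** In contrapositive form, Theorem 5.4 is a converse to the method of [Raz09]. There is an absolute constant $c$ such that every polynomial of circuit complexity above $(nm)^{c\ell}$ has $\ell$ blocks on which *all* square two-point matrices are invertible.

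## 6 Sums of tree networks

We show that sums of tree networks are $\ell$-singular for a polylogarithmic $\ell$. We cut each tree into pieces that contain many elements of $L$. A random bipartition of $L$ is unbalanced on most pieces, and the resulting loss of rank outweighs the cost of the cuts.

**6.1 Lemma.** *Let $a\ge1$ be an integer, and let a tree of maximum degree at most $3$ have at least $a$ marked vertices. Then edges can be deleted so that every component has between $a$ and $3a$ marked vertices.*

*Proof.* Root the tree at a vertex of degree at most one, so that each vertex has at most two children. While the tree has at least $3a$ marked vertices, choose a deepest vertex whose subtree has at least $a$ of them. This subtree has at most $2(a-1)+1<2a$ marked vertices, so it is not the whole tree. Cut it off. More than $a$ marked vertices remain. When the process stops, the remaining tree also satisfies the bounds. ∎

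**6.2 Lemma.** *Let $u\ge1$ be an integer and let $E_1,\dots,E_q$ be disjoint sets of size at least $2^{14}u^2$. Give their elements independent uniform signs $\pm1$, and let $\delta_j$ be the sum of the signs in $E_j$. Then*
$$\Pr\Bigl[\sum_{j=1}^q|\delta_j|<4uq\Bigr]\le2^{-q}.$$

*Proof.* A sum of $e$ independent signs takes each value with probability at most $1/\sqrt e$. It has the parity of $e$, so it can take at most $8u$ values of absolute value below $8u$. Hence
$$\Pr[|\delta_j|<8u]\le\frac{8u}{2^7u}=\frac1{16}.$$
If $\sum_j|\delta_j|<4uq$, then more than $q/2$ of these independent events occur. This has probability at most $2^q\,16^{-q/2}=2^{-q}$. ∎

**6.3 Proposition.** *Put*
$$u:=\lceil\log w\rceil+1,\qquad a:=2^{14}u^2,\qquad q_0:=2^{16}+\lceil\log s\rceil,\qquad \ell:=3aq_0.$$
*Over any field, a sum of $s$ tree networks of bond dimension $w$ is $\ell$-singular.*

*Proof.* Let $f=F_1+\dots+F_s$ be such a sum, and let $L\subseteq[n]$ have size $\ell$. Give the elements of $L$ independent uniform signs. Let $S$ be the set of positive elements and $T$ the set of negative elements.

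Consider one summand $F_\nu$. Mark the vertices of $L$ in its tree and apply Lemma 6.1. The resulting components do not depend on the signs, and their number $q$ is at least $\ell/(3a)=q_0$. Summing over the labels of the $q-1$ deleted edges writes $F_\nu$ as a sum of $w^{q-1}$ products. Each product has one factor per component, and this factor depends only on the blocks in that component.

Let $\delta_j$ be the sum of the signs in the $j$-th component. By Lemma 4.5,
$$\operatorname{rank}M_{S,T}(F_\nu)\le w^{q-1}\,2^{(\ell-\sum_j|\delta_j|)/2}.$$
By Lemma 6.2, except with probability $2^{-q_0}$, the right-hand side is at most
$$2^{(u-1)q+\ell/2-2uq}\le2^{\ell/2-(u+1)q_0}.$$

The probability that this bound fails for some $\nu$ is at most $s2^{-q_0}<1/4$. By Chebyshev's inequality, the probability that $\bigl||S|-|T|\bigr|>2\sqrt\ell$ is at most $1/4$. Fix signs for which neither event occurs. Then
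$$\min(|S|,|T|)\ge\ell/2-\sqrt\ell>0.$$
Since $q_0\geq2^{16}$, we have $\sqrt\ell=2^7\sqrt3\,u\sqrt{q_0}<uq_0$. We also have $s<2^{q_0}$. Therefore
$$\operatorname{rank}M_{S,T}(f)\le s\,2^{\ell/2-(u+1)q_0}<2^{\ell/2-\sqrt\ell}\le2^{\min(|S|,|T|)}.$$
The observation after Definition 4.3 finishes the proof. ∎

**6.4 Theorem.** *Let $f\in P_d$ be a limit of sums of $s$ tree networks of bond dimension $w$, where each summand may have its own tree. Then $f$ has a circuit of size*
$$(nm)^{O(\log^2(2w)\,\log(2s))}.$$
*Given $n,b,d,s,w$ and black-box access to $f$, a randomized algorithm finds such a circuit with probability at least $2/3$, using a number of queries and field operations within the same bound. In particular, this holds for limits of sums of $s$ ROABPs of width $w$ in arbitrary orders.*

*Proof.* By Proposition 6.3 and Lemma 4.4, $f$ is $\ell$-singular for an explicit $\ell=O(\log^2(2w)\log(2s))$. Apply Theorem 5.4. ∎

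If $n,m,s,w\le N$, then the size is $2^{O(\log^4N)}$. This gives the containment in $\mathsf{VQP}$ stated in Section 2.

**6.5 Remark.** The trace of a product of $w\times w$ matrices, each in its own block, is computed by an ROABP of width $w^2$. So Theorem 6.4 also covers sums of tensor rings with different cyclic orders. For constant $w$ the bound is $(nm)^{O(\log(2s))}$.

## 7 Read-$k$ oblivious programs

For programs that read their variables repeatedly, we choose $S$ and $T$ so that no segment of the program reads both.

**7.1 Proposition.** *Put $t:=2k^2\lceil\log w\rceil+1$ and $\ell:=2k\,4^k\,t$. Over any field, a polynomial computed by a read-$k$ oblivious program of width $w$ is $\ell$-singular.*

*Proof.* After appending identity layers we may assume that each block is read at least once. Let $|L|=\ell$. At most $k\ell$ layers read a block in $L$. Divide the program into $2k^2$ consecutive segments, each of which contains at most $\ell/(2k)$ of these layers.

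For $i\in L$ let $\Sigma(i)$ be the set of segments that read $X_i$. Then $1\le|\Sigma(i)|\le k$. The segments in $\Sigma(i)$ read at most $\ell/2$ blocks of $L$ in total. Hence there are at least $\ell^2/2$ ordered pairs $(i,j)\in L^2$ with $\Sigma(i)\cap\Sigma(j)=\emptyset$.

Color the segments red or blue, independently and uniformly. Let $S$ consist of the $i\in L$ for which $\Sigma(i)$ is entirely red, and $T$ of those for which it is entirely blue. Each of the above pairs lies in $S\times T$ with probability at least $4^{-k}$. Some coloring therefore has $|S||T|\ge\ell^2/(2\cdot4^k)$. Since $|S|,|T|\le\ell$, this gives
$$\min(|S|,|T|)\ge\frac{\ell}{2\cdot4^k}\ge t.$$

Expand the matrix product at the boundaries between the segments. This writes the polynomial as a sum of at most $w^{2k^2}$ products $gh$, where $g$ collects the red segments and $h$ the blue ones. The factor $g$ involves no block of $T$, and $h$ involves no block of $S$. By Lemma 4.5 each product contributes rank at most one. So the rank of $M_{S,T}$ is at most $w^{2k^2}<2^t$. ∎

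**7.2 Theorem.** *Let $f\in P_d$ be a limit of read-$k$ oblivious programs of width $w$. Then $f$ has a circuit of size*
$$(nm)^{O(k^34^k\log(2w))}.$$
*Given $n,b,d,k,w$ and black-box access to $f$, a randomized algorithm finds such a circuit with probability at least $2/3$ within the same bound.*

*Proof.* Combine Proposition 7.1, Lemma 4.4 and Theorem 5.4. ∎

For $m,w\le n^{O(1)}$ the bound is quasi-polynomial whenever $k=O(\log\log n)$.

## 8 Optimality of the singularity bound

The cubic logarithm in Proposition 6.3 is necessary, already for ROABPs. A smaller exponent in Theorem 6.4 would thus need an improvement of Theorem 5.4 or a different criterion. The construction below is a variant of the standard full-rank polynomials built from matchings, see [RY08].

**8.1 Proposition.** *Let $w\ge2$, $h:=\lfloor\log w\rfloor+1$ and $s\ge h^{12}$. Put $\ell:=\lfloor h^2\ln(s)/6\rfloor$. There is a sum of $s$ multilinear ROABPs of width $w$ in $\ell$ variables that is not $\ell$-singular.*

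*Proof.* Let $S,T\subseteq[\ell]$ be disjoint with $|S|=|T|=t\ge1$. Call an order of $[\ell]$ *good* for $(S,T)$ if in every prefix the numbers of elements of $S$ and of $T$ differ by less than $h$.

A uniformly random order induces a uniformly random closed walk of length $2t$ from $0$ on the integers. There are at most $4^t$ such walks, and the order is good exactly if the walk stays in the path on $\{-(h-1),\dots,h-1\}$. The largest eigenvalue of this path is $2\cos\theta$ with $\theta=\pi/(2h)$. The corresponding unit eigenvector has squared entry $1/h$ at $0$. As $2t$ is even, the spectral decomposition shows that at least $(2\cos\theta)^{2t}/h$ walks stay in the path. Using $\cos\theta\ge e^{-\theta^2}$ for $0\le\theta\le\pi/4$, the order is good with probability at least
$$\frac{(\cos\theta)^{2t}}h\ge\frac{e^{-3\ell/h^2}}h\ge\frac1{h\sqrt s}.$$

Choose $s$ independent random orders. The probability that some pair $(S,T)$ has no good order among them is at most $3^\ell e^{-\sqrt s/h}$. This is less than $1$, because
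$$h\ell\ln3\le0.19\,h^3\ln s\le0.19\cdot s^{1/4}\cdot4s^{1/4}<\sqrt s.$$
Fix $s$ orders that contain a good one for every pair.

Given $(S,T)$, scan a good order. Match each element of $S\cup T$ with an earlier unmatched element of the other set whenever there is one. This produces a perfect matching between $S$ and $T$ in which at most $h-1$ pairs cross any prefix. The polynomial
$$\prod_{(i,j)\text{ matched}}(1+x_ix_j)$$
has an ROABP of width $2^{h-1}\le w$ in this order, which stores one bit for each crossing pair. Its two-point matrix for $(S,T)$ is a Kronecker product of $2\times2$ matrices with determinants $(x_i-y_i)(x_j-y_j)\ne0$, so it is invertible.

Now treat all coefficients of $s$ multilinear ROABPs in the chosen orders as indeterminates. We have shown that each determinant $\det M_{S,T}$ of their sum has a nonzero specialization. So the product of these determinants is a nonzero polynomial in the coefficients and in $X,Y$. Since $\mathbb F$ is infinite, one choice of coefficients keeps all of them nonzero. ∎

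**8.2 Question.** Do limits of sums of polynomially many polynomial-size ROABPs have circuits of polynomial size?

A set-multilinear branching program on $n$ blocks is a sum of $n!$ ordered ones [BDS24]. A positive answer in the block setting would therefore deborder all set-multilinear branching programs of size $N$ and degree $O(\log N/\log\log N)$.
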